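\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\alg}{ALG}
\DeclareMathOperator{\opt}{OPT}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eu}{\mathrm{e}}

\title{On the Optimality of Greedy for Hypergraph Matching\\ in the Online Preemptive Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study randomized algorithms for maximum cardinality matching (MCM) and maximum weight matching (MWM) in $k$-uniform hypergraphs in the online preemptive model. Edges arrive one at a time, and the algorithm maintains a matching. It may discard an accepted edge, but it can never recover an edge that it has rejected or discarded. The greedy algorithm is $k$-competitive for MCM. For graphs, this was recently proved to be optimal~\cite{ajx}. For large $k$, the known lower bounds are $\Omega(k/\log k)$ with preemption~\cite{fnsz} and $(\frac12-o(1))k$ without it~\cite{tu}.

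Our main result closes both gaps: every randomized preemptive algorithm has competitive ratio at least $(1-o(1))k$. On our input, the optimum has $(1-o(1))k$ edges, while the algorithm ends with $1+o(1)$ edges in expectation. The bound holds for $k$-partite hypergraphs, under vertex arrivals, and with no limit on time or memory. The main tool is an algebraic construction which turns edges that intersect once on average into edges that always intersect.

We also show that, for every fixed $k$, single-pass semi-streaming algorithms cannot beat the ratio $\frac12\lfloor k/2\rfloor$. Finally, we give an $\eu k$-competitive randomized algorithm for MWM.
\end{abstract}

\section{Introduction}

A matching in a $k$-uniform hypergraph is a set of pairwise disjoint edges, each having $k$ vertices. For $k$-partite hypergraphs, the matchings are the common independent sets of $k$ partition matroids. We consider the maximum cardinality (MCM) and maximum weight (MWM) matching problems in the online preemptive model. The edges are revealed in a sequence which is fixed in advance but unknown to the algorithm. The algorithm must hold a matching at all times. It can add an edge only when that edge is revealed, and it can discard an edge whenever it likes.

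A randomized algorithm has \emph{competitive ratio} $\alpha$ if, on every input, the expected value of its matching is at least $\opt/\alpha$, where $\opt$ is the offline optimum. The greedy algorithm keeps a maximal matching and has ratio $k$ for MCM. It uses neither randomness nor preemption. The basic question in this model is whether the two together give anything better.

For graphs, Epstein et al.~\cite{epstein} proved a lower bound of $1+\ln2$. Chiplunkar, Tirodkar and Vishwanathan~\cite{ctv} began a systematic study of the question, and beat greedy on paths and on growing trees. The lower bound was improved in~\cite{huang,kiss}. Assadi, Jiang and Xiang~\cite{ajx} finally proved that greedy is optimal for graphs, both in this model and in the single-pass semi-streaming model.

Much less is known for large $k$. Feldman, Norouzi-Fard, Svensson and Zenklusen~\cite{fnsz} proved a streaming lower bound for $k$ partition matroids, and noted that their technique gives a lower bound of $\Omega(k/\log k)$ for preemptive online algorithms. Tr\"obst and Udwani~\cite{tu} proved a lower bound of $(\frac12-o(1))k$ when preemption is forbidden. In each step of their input, two edges are offered, and a random one of them blocks all later edges. A preemptive algorithm gets half of the optimum on this input, by dropping each wrong choice. They also showed that fractional algorithms achieve the ratio $(1+o(1))\ln k$. So a linear lower bound cannot come from an argument that applies to fractional matchings.

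In this paper, we prove that the optimal competitive ratio for MCM is $(1-o(1))k$, with or without preemption (Theorem~\ref{thm_main}). Thus randomness and preemption can improve greedy only in lower order terms.

The difficulty is that there are no vertices to spare. We want about $k$ steps, each offering one good edge hidden among many bad ones, such that a bad edge intersects all edges of later steps. The later good edges are disjoint from each other. So a bad edge from an early step must spend its $k$ vertices on about $k$ different good edges, one vertex on each. Random choices do not achieve this. Two random edges which intersect once in expectation are disjoint with constant probability, and the algorithm can search for such pairs.

We use three ideas. First, a random coloring of the tree of possible histories makes the \emph{expected} intersections large enough, with almost no waste. This is a form of the triangular input of Karp, Vazirani and Vazirani~\cite{kvv}. Second, we replace each step by a long phase, and use polynomial interpolation to make these intersections \emph{certain}. This is the main technical contribution. Third, we deal with pairs of steps inside one phase by a dyadic hierarchy of secret strings. This part is wasteful, but it involves only a vanishing fraction of the vertices of an edge. Each bit of a secret string is checked in the way that Tr\"obst and Udwani check their binary choice. Lines over finite fields have been used before to force edges to intersect, for instance in~\cite{kw,lst}. Our way of sharing the required intersections among several families of vertices is in the spirit of Wilson's difference families~\cite{wilson}.

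Our second result concerns streaming. The memory bound of~\cite{fnsz} is a function of $k$ alone, so it does not constrain semi-streaming algorithms when $k$ is fixed and the number $n$ of vertices grows. We show that, in this regime, beating the ratio $\frac12\lfloor k/2\rfloor$ requires $n^{1+\Omega(1/\log\log n)}$ bits (Theorem~\ref{thm_stream}). Hence the optimal single-pass semi-streaming ratio is $\Theta(k)$.

A smaller contribution concerns MWM. The optimal deterministic ratio for graphs is $3+2\sqrt2\approx5.828$~\cite{mcgregor,varadaraja}. For the intersection of $k$ matroids, it is $2k-1+2\sqrt{k(k-1)}\approx4k$~\cite{varadaraja}. We give a simple randomized algorithm for $k$-uniform hypergraphs with ratio $\eu k\approx2.718k$ (Theorem~\ref{thm_weighted}).

The leading constant is settled here only for online MCM. For MWM it lies between $1$ and $\eu$, and for semi-streaming MCM it lies between $\frac14$ and $1$. We do not determine the randomized ratio for MWM on graphs.

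\section{Lower Bounds}

\subsection{Lower Bound for MCM}\label{sec_mcm}

In this section, we prove the main theorem.

\begin{theorem}\label{thm_main}
For all sufficiently large $k$, no randomized online preemptive algorithm for MCM on $k$-partite $k$-uniform hypergraphs has a competitive ratio less than
\[k-\frac{k}{(\ln k)^{1/4}}.\]
\end{theorem}

We write an edge of a $k$-partite hypergraph as a \emph{word} of length $k$. The symbol in position $j$ names the vertex of the edge in the $j$th part. Two words \emph{meet} if they have the same symbol in some position. Thus two edges intersect exactly when their words meet. A shorter word can be padded to length $k$ with symbols that no other word uses.

\subsubsection{Words for the nodes of a tree}

Fix an integer $m\geq10$ and a prime $p\geq m^5$. Let
\[b=m^2,\qquad N=mb=m^3,\qquad q=p^N.\]
A \emph{node} is a string $a$ over $[b]$ whose length $|a|$ is between $1$ and $m$. A node $a$ is an \emph{ancestor} of $a'$ if it is a proper prefix of $a'$. A node $a$ is an \emph{uncle} of $a'$ if it is obtained from an ancestor of $a'$ by changing the last letter. In the input, the good edges will correspond to a path in this tree, and a wrong choice will be an uncle of every later node.

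We begin with colorings which always separate a node from its ancestors, but often give it the color of an uncle.

\begin{lemma}\label{lem_color}
Let $R=(m+1)p$. There are maps $\chi_1,\dots,\chi_R$ from the nodes to $[m]$ with the following properties.
\begin{enumerate}
\item If $a$ is an ancestor of $a'$, then $\chi_z(a)\neq\chi_z(a')$ for every $z$.
\item If $a$ is an uncle of $a'$, then $\chi_z(a)=\chi_z(a')$ for at least $p$ values of $z$.
\end{enumerate}
\end{lemma}

Read as words, these colorings give a matching of size $m$ with words of length about $mp$. This wastes a factor of $p$, because a node agrees with an uncle $p$ times when once would do. The key lemma removes the waste. It replaces each node by $q$ words, and makes each of the $p$ agreements responsible for a different $1/p$ fraction of the pairs of words.

\begin{lemma}\label{lem_words}
There are words $A(a,t)$ of length $(m+1)q$, one for each node $a$ and each $t\in\{0,\dots,q-1\}$, with the following properties.
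\begin{enumerate}
\item If $a$ is an ancestor of $a'$, then $A(a,t)$ and $A(a',t')$ do not meet, for any $t,t'$.
\item If $t\neq t'$, then $A(a,t)$ and $A(a,t')$ do not meet.
\item If $a$ is an uncle of $a'$, then $A(a,t)$ and $A(a',t')$ meet, for all $t,t'$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app_words}.

\subsubsection{The adversarial input}

The input has $m$ \emph{phases}. Each phase has $q$ \emph{steps}, numbered $0,\dots,q-1$.

Let $d=\lceil\log_2q\rceil$. For each \emph{level} $j\in[d]$, put
\[L_j=2^{d-j},\qquad \ell_j=2j+\lceil2\log_2m\rceil.\]
At level $j$, divide $\{0,\dots,2^d-1\}$ into $2^{j-1}$ consecutive blocks of length $2L_j$. Each block has a left half and a right half. We do this separately in every phase, and ignore the numbers which are not steps. For any two steps $t<t'$ of a phase, some block has $t$ in its left half and $t'$ in its right half.

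A \emph{segment} is either a phase or a nonempty left half. Each segment has a \emph{secret}, and the secrets are chosen independently and uniformly at random. The secret of phase $i$ is a letter $h_i\in[b]$. The secret of a left half $I$ at level $j$ is a string $\sigma_I\in\{0,1\}^{\ell_j}$.

In step $t$ of phase $i$, we reveal one edge for each way of guessing the secrets of all segments which contain this step. The edges come in lexicographic order of their guesses. The word of an edge is the concatenation of three parts.
\begin{enumerate}
\item \textbf{The step part} is the single symbol $(i,t)$.
\item \textbf{The tree part} is $A(h_1\cdots h_{i-1}g,\,t)$, where $g$ is the edge's guess for $h_i$.
\item \textbf{The dyadic part} has a position $(j,r,s)$ for each $j\in[d]$, $r\in\Z_{L_j}$ and $s\in[\ell_j]$. Let $I$ be the left half of the level $j$ block which contains the step. The symbol in position $(j,r,s)$ is
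\[
\begin{cases}
\big(I,\ t\bmod L_j,\ 1-\gamma(s)\big)&\text{if the step is in $I$,}\\
\big(I,\ (t+r)\bmod L_j,\ \sigma_I(s)\big)&\text{otherwise,}
\end{cases}
\]
where $\gamma$ is the edge's guess for $\sigma_I$. The name $I$ includes its phase.
\end{enumerate}
Since $2^d<2q$, the dyadic part has length $\sum_jL_j\ell_j\leq2q(5+2\log_2m)$. So every word has the same length, which is at most
\begin{equation}\label{eq_length}
Cq,\qquad\text{where } C=m+12+4\log_2m.
\end{equation}

We make the following observations.
\begin{itemize}
\item The edges of a step depend only on the secrets of segments which ended before that step.
\item Any two edges of the same step intersect.
\item Consider two edges from different steps. Their dyadic parts meet at level $j$ exactly when one step is in a left half $I$ of level $j$, the other is in the corresponding right half, and the first edge guesses $\sigma_I$ wrongly.
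\end{itemize}
To check the last observation, note that steps in different blocks differ in the first coordinate of every level $j$ symbol. Distinct steps in the same half differ in the second coordinate. For $t$ in the left half and $t'$ in the right half, the second coordinates agree when $r\equiv t-t'$. The third coordinates then agree for some $s$ if and only if $\gamma\neq\sigma_I$.

\subsubsection{Analysis of the lower bound}

The edges whose guesses are all right form a large matching. On the other hand, the algorithm can keep an edge together with a later one only if the earlier edge made a lucky guess. It has to commit to that edge before it has any information about the secret.

\begin{lemma}\label{lem_opt}
For every choice of the secrets, $\opt\geq mq$.
\end{lemma}
\begin{proof}
From each step, take the edge whose guesses are all right. These edges have different step parts. Their tree parts do not meet, by properties 1 and 2 of Lemma~\ref{lem_words}. Their dyadic parts do not meet, by the last observation above.
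\end{proof}

\begin{lemma}\label{lem_lucky}
Let $e$ and $e'$ be disjoint edges, where $e$ is revealed first. Then there is a segment $J$ which contains the step of $e$, which ends before the step of $e'$, and whose secret $e$ guesses correctly.
\end{lemma}
\begin{proof}
The two edges come from different steps. Suppose that $e$ is from phase $i$ and $e'$ is from a later phase. The node of $e'$ has $h_1\cdots h_i$ as an ancestor. If $e$ guessed $h_i$ wrongly, its node would be an uncle of the node of $e'$, and the tree parts would meet. So we can take $J$ to be phase $i$.

If the edges are from the same phase, consider the block whose halves separate their steps. By the last observation, we can take $J$ to be its left half.
\end{proof}

\begin{lemma}\label{lem_alg}
For every randomized online preemptive algorithm, $\E[\alg]\leq\frac{m}{m-2}$. The expectation is over the secrets and the coins of the algorithm.
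\end{lemma}
\begin{proof}
Let $M_\tau$ be the matching held after the $\tau$th of the $mq$ steps, and let $\mu=\max_\tau\E|M_\tau|$. For a segment $J$, let $\pi_J$ be the reciprocal of the number of possible values of its secret. Let $X_J$ be the number of edges which are revealed during $J$, are held at the end of $J$, and guess the secret of $J$ correctly. By the first observation, the input and the algorithm's choices up to the end of $J$ are independent of this secret. Hence $\E[X_J]\leq\pi_J\mu$.

Let $e'$ be the most recent edge of $M_\tau$, and let $e$ be any other edge of $M_\tau$. Let $J$ be the segment given by Lemma~\ref{lem_lucky}. A discarded edge cannot be recovered, so $e$ was held at the end of $J$, and it is counted by $X_J$. Therefore $|M_\tau|\leq1+\sum_JX_J$ for every $\tau$, and
\[\mu\leq1+\mu\sum_J\pi_J.\]
Each phase has at most $2^{j-1}$ left halves at level $j$. So
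\[\sum_J\pi_J\leq m\left(\frac1{m^2}+\sum_{j\geq1}\frac{2^{j-1}}{4^jm^2}\right)\leq\frac2m.\]
Since $\mu$ is finite, we get $\mu\leq m/(m-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_alg}, for every algorithm there is a fixed choice of the secrets on which its expected matching size is at most $m/(m-2)$. By Lemma~\ref{lem_opt} and~\eqref{eq_length}, its competitive ratio is at least $(m-2)q$, provided that $Cq\leq k$.

It remains to choose $m$ and $p$. Let $m=\lfloor(\ln k)^{0.3}\rfloor$ and $y=(k/C)^{1/N}$. Then $\ln y\geq(1-o(1))(\ln k)^{0.1}$, so $y$ eventually exceeds every fixed power of $m$. Baker, Harman and Pintz~\cite{bhp} proved that $[y-y^{0.525},y]$ contains a prime for all sufficiently large $y$. Let $p$ be such a prime. For large $k$, we have $p\geq m^5$ and
\[\frac kC\ \geq\ q=p^N\ \geq\ \frac kC\left(1-Ny^{-0.475}\right)\ \geq\ \frac kC\left(1-\frac1m\right).\]
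The competitive ratio is therefore at least
\[k\cdot\frac{(m-2)(1-1/m)}{m+12+4\log_2m}=k\left(1-O\left(\frac{\log m}m\right)\right),\]
which exceeds $k-k/(\ln k)^{1/4}$ for large $k$.
\end{proof}

The edges of a step are exactly the edges through its step vertex $(i,t)$. The proof allows the algorithm to see all of them at once. So the theorem also holds when the vertices of one part arrive online, each with all its edges. The proof applies separately to each of several disjoint copies of the input with independent secrets. So an additive constant in the definition of the competitive ratio does not help either.

\subsection{Lower Bound for semi-streaming algorithms}

A streaming algorithm reads the edges once, in the given order, and outputs a matching at the end. It need not hold a matching in between. It is a \emph{semi-streaming} algorithm if it uses $n(\log n)^{O(1)}$ bits on hypergraphs with $n$ vertices. Greedy is such an algorithm.

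\begin{theorem}\label{thm_stream}
Fix $k\geq6$ and $\epsilon\in(0,1)$, and let $\alpha=\frac{1-\epsilon}2\lfloor k/2\rfloor$. Suppose that, on every $k$-partite $k$-uniform hypergraph with $n$ vertices, a randomized single-pass algorithm outputs a matching of size at least $\opt/\alpha$ with probability at least $\frac12$. Then it uses $n^{1+\Omega(1/\log\log n)}$ bits of memory.
\end{theorem}

Disjoint copies of the previous input are of no use here. For fixed $k$ they have $O(n)$ edges, and the algorithm can store all the guesses. Instead, we build each edge from two halves, which lie in different copies of a gadget like that of~\cite{tu}. The copies are paired using the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{fischer}, which were first applied to streaming matching in~\cite{gkk}. In each step, almost every edge outside one hidden matching then makes a wrong guess in one of its halves. The proof is in Appendix~\ref{app_stream}.

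\section{Randomized Algorithm for MWM}

Let $k\geq2$, and suppose that each edge $e$ is revealed with a weight $w_e>0$. We use the following pair of linear programs.
\begin{center}
\begin{tabular}{c|c}
Primal LP & Dual LP\\\hline
$\max\sum_ew_ex_e$ & $\min\sum_vy_v$\\
$\forall v:\ \sum_{e\ni v}x_e\leq1$ & $\forall e:\ \sum_{v\in e}y_v\geq w_e$\\
$x_e\geq0$ & $y_v\geq0$
\end{tabular}
\end{center}
The algorithm combines a scaled form of the local ratio update of Paz and Schwartzman~\cite{ps} with subsampling. Subsampling was used for related constraints in~\cite{fkk}.

\begin{algorithm}[H]
\caption{Randomized Algorithm for MWM}\label{alg_weighted}
\begin{enumerate}
\item Start with $M=\emptyset$ and with $y_v=0$ for every vertex $v$.
\item When an edge $e$ is revealed, do the following.
\begin{enumerate}
\item Let $p_e=\frac1{kw_e}\max\{0,\ w_e-\sum_{v\in e}y_v\}$.
\item Increase $y_v$ by $p_ew_e$ for each $v\in e$.
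\item With probability $p_e$, independently of earlier choices, discard the edges of $M$ which intersect $e$, and add $e$ to $M$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm_weighted}
Algorithm~\ref{alg_weighted} is $\eu k$-competitive for MWM on $k$-uniform hypergraphs.
\end{theorem}
\begin{proof}
The numbers $p_e$ and $y_v$ are determined by the input, and $p_e\leq1/k$. Let $W=\sum_ep_ew_e$, which is positive for a nonempty input. The final $y$ is dual feasible and has cost $kW$. So $\opt\leq kW$.

Write $e\to f$ if $f$ intersects $e$ and is revealed after $e$. Let $\lambda_f=-\ln(1-p_f)\leq p_f/(1-p_f)$. An edge $e$ is in the final matching exactly when it is accepted and no $f$ with $e\to f$ is accepted. By Jensen's inequality,
\[\E[\alg]=\sum_ep_ew_e\exp\Big(-\sum_{f:\,e\to f}\lambda_f\Big)\geq W\exp\Big(-\frac1W\sum_f\lambda_f\sum_{e:\,e\to f}p_ew_e\Big).\]
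Consider an edge $f$ with $p_f>0$. Just before it is revealed, we have
\[\sum_{e:\,e\to f}p_ew_e\leq\sum_{v\in f}y_v=(1-kp_f)w_f\leq(1-p_f)w_f.\]
So the double sum above is at most $\sum_fp_fw_f=W$. This gives $\E[\alg]\geq W/\eu\geq\opt/(\eu k)$.
\end{proof}

For graphs, the ratio is $2\eu\approx5.437$. This is weaker than the $5.356$ of~\cite{epstein}, but it beats the deterministic bound using independent coin tosses. The lower bound of~\cite{ctv} for local algorithms does not apply, since $p_e$ depends on earlier edges which need not be in $M$.

\begin{thebibliography}{99}

\bibitem{ajx} S.~Assadi, M.~Jiang and M.~Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.

\bibitem{bhp} R.~C.~Baker, G.~Harman and J.~Pintz. The difference between consecutive primes, II. \emph{Proceedings of the London Mathematical Society}, 83:532--562, 2001.

\bibitem{ctv} A.~Chiplunkar, S.~Tirodkar and S.~Vishwanathan. On randomized algorithms for matching in the online preemptive model. arXiv:1412.8615, 2014.

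\bibitem{epstein} L.~Epstein, A.~Levin, D.~Segev and O.~Weimann. Improved bounds for online preemptive matching. In \emph{STACS}, 2013.

\bibitem{fkk} M.~Feldman, A.~Karbasi and E.~Kazemi. Do less, get more: Streaming submodular maximization with subsampling. In \emph{NeurIPS}, 2018.

\bibitem{fnsz} M.~Feldman, A.~Norouzi-Fard, O.~Svensson and R.~Zenklusen. Submodular maximization subject to matroid intersection on the fly. arXiv:2204.05154, 2022.

\bibitem{fischer} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld and A.~Samorodnitsky. Monotonicity testing over general poset domains. In \emph{STOC}, 2002.

\bibitem{gkk} A.~Goel, M.~Kapralov and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. In \emph{SODA}, 2012.

\bibitem{huang} Z.~Huang, B.~Peng, Z.~G.~Tang, R.~Tao, X.~Wu and Y.~Zhang. Tight competitive ratios of classic matching algorithms in the fully online model. In \emph{SODA}, 2019.

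\bibitem{kvv} R.~M.~Karp, U.~V.~Vazirani and V.~V.~Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem{kiss} P.~Kiss and M.~Sharifi. Online preemptive matching revisited. In \emph{ICALP}, 2026.

\bibitem{kw} R.~Kleinberg and S.~M.~Weinberg. Matroid prophet inequalities. In \emph{STOC}, 2012.

\bibitem{lst} E.~Lee, O.~Svensson and T.~Thiery. Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. In \emph{STOC}, 2025.

\bibitem{mcgregor} A.~McGregor. Finding graph matchings in data streams. In \emph{APPROX-RANDOM}, 2005.

\bibitem{ps} A.~Paz and G.~Schwartzman. A $(2+\epsilon)$-approximation for maximum weight matching in the semi-streaming model. In \emph{SODA}, 2017.

\bibitem{tu} T.~Tr\"obst and R.~Udwani. Almost tight bounds for online hypergraph matching. arXiv:2402.08775, 2024.

\bibitem{varadaraja} A.~B.~Varadaraja. Buyback problem: Approximate matroid intersection with cancellation costs. In \emph{ICALP}, 2011.

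\bibitem{wilson} R.~M.~Wilson. Cyclotomy and difference families in elementary abelian groups. \emph{Journal of Number Theory}, 4:17--47, 1972.

\end{thebibliography}

\newpage
\section*{Appendices}
\appendix

\section{Proof of lemmas from Section~\ref{sec_mcm}}\label{app_words}

\begin{proof}[Proof of Lemma~\ref{lem_color}]
Choose the $R$ colorings independently, as follows. Process the nodes in order of length, and give each node a uniformly random color among those not used by its ancestors. A node has at most $m-1$ ancestors, so this is possible, and property 1 holds.

Let $a$ be an uncle of $a'$, with $|a|=i$. Condition on the colors of their $i-1$ common ancestors. The colors of $a$ and $a'$ are then independent. By symmetry, each is uniform on the remaining $m-i+1$ colors. So they are equal with probability $1/(m-i+1)\geq1/m$.

The expected number of colorings in which $a$ and $a'$ agree is thus at least $R/m=p+p/m$. By Hoeffding's inequality, this number is less than $p$ with probability at most
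\[\exp\left(-\frac{2(p/m)^2}{(m+1)p}\right)\leq\exp\left(-\frac p{m^3}\right)\leq\exp(-m^2).\]
There are at most $2b^m$ nodes, and each has fewer than $mb$ uncles. So the number of pairs is at most $2m^{2m+3}$, which is less than $\exp(m^2)$ for $m\geq10$. Hence property 2 holds with positive probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_words}]
Let $Q$ and $S$ be the sets of polynomials in $\F_p[X]$ of degree less than $N$ and less than $N-1$, respectively. Then $|Q|=q$ and $|S|=q/p$. Identify $\{0,\dots,q-1\}$ with $Q$ by any bijection. Fix the colorings of Lemma~\ref{lem_color}.

\medskip\noindent\textbf{Slopes.}
The \emph{label} of a node is the pair consisting of its length and its last letter. There are $N\leq p$ labels. Assign distinct elements of $\F_p$ to the labels, and let $\theta_a$ be the element assigned to the label of $a$. Define
\[f_a(X)=\theta_aX-\theta_a^2.\]
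If $a$ is an uncle of $a'$, then $|a|<|a'|$, and so $\theta_a\neq\theta_{a'}$. Hence
\begin{equation}\label{eq_root}
f_{a'}-f_a=(\theta_{a'}-\theta_a)(X-\xi_{a,a'}),\qquad\text{where }\xi_{a,a'}=\theta_a+\theta_{a'},
\end{equation}
is a polynomial of degree exactly one. The uncles of a fixed node $a'$ have distinct labels. So, for fixed $a'$, the points $\xi_{a,a'}$ are distinct.

\medskip\noindent\textbf{Offsets.}
For each node $a'$ and each uncle $a$ of $a'$, choose a map $\rho_{a,a'}:[R]\to\F_p$ which sends the set $\{z:\chi_z(a)=\chi_z(a')\}$ onto $\F_p$. This is possible because the set has at least $p$ elements.

For each $z\in[R]$, we define polynomials $c_{z,a}\in Q$ by induction on $|a|$. Suppose that they are defined for all nodes shorter than $a'$. Choose $c_{z,a'}\in Q$ such that
\begin{equation}\label{eq_offset}
(c_{z,a'}-c_{z,a})(\xi_{a,a'})=\rho_{a,a'}(z)\qquad\text{for every uncle $a$ of $a'$.}
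\end{equation}
These conditions prescribe the values of $c_{z,a'}$ at fewer than $N$ distinct points. So such a polynomial exists, by interpolation.

\medskip\noindent\textbf{Words.}
The positions are the pairs $(z,s)\in[R]\times S$. There are $Rq/p=(m+1)q$ of them. The symbol of $A(a,t)$ in position $(z,s)$ is
\[\big(\chi_z(a),\ t+f_as+c_{z,a}\big)\in[m]\times Q.\]
Property 1 holds because the first coordinates differ in every position. Property 2 holds because the second coordinates differ in every position.

For property 3, let $a$ be an uncle of $a'$, and let $t,t'\in Q$. By the choice of $\rho_{a,a'}$, there is a $z$ with
\[\chi_z(a)=\chi_z(a')\qquad\text{and}\qquad\rho_{a,a'}(z)=(t-t')(\xi_{a,a'}).\]
By~\eqref{eq_offset}, the polynomial $t-t'-(c_{z,a'}-c_{z,a})$ vanishes at $\xi_{a,a'}$. Its degree is less than $N$. So, by~\eqref{eq_root}, it equals $(f_{a'}-f_a)s$ for some $s\in S$. Rearranging gives
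\[t+f_as+c_{z,a}=t'+f_{a'}s+c_{z,a'}.\]
Thus $A(a,t)$ and $A(a',t')$ have the same symbol in position $(z,s)$.
\end{proof}

\section{Proof of Theorem~\ref{thm_stream}}\label{app_stream}

Let $T=\lfloor k/2\rfloor$. Fix $\delta\in(0,\frac12)$ such that $(1-2\delta)/(1+\delta T)>1-\epsilon$, and let $D=\lceil2/\delta\rceil$. The construction has an integer parameter $w$ which tends to infinity. Constants in asymptotic notation may depend on $k$ and $\epsilon$.

\subsection{The adversarial input}

There is a family $U$ of $\lfloor\exp(\delta^2w/4)\rfloor$ subsets of $[Dw]$, each of size $w$, in which any two sets share at most $\delta w$ elements. Indeed, divide $[Dw]$ into $w$ groups of size $D$, and form each set by taking a random element from every group. By Hoeffding's inequality, two such sets share more than $\delta w$ elements with probability at most $\exp(-\delta^2w/2)$. A union bound over the pairs gives the family.

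Let $X=\Z_{2w}^{Dw}$. For $u\in U$ and $x\in X$, let $x+u$ be obtained from $x$ by adding $1$ to each coordinate in $u$. Let $\phi_u(x)\in\{0,\dots,2w-1\}$ be the residue of $\sum_{i\in u}x_i$. Put $h_u(x)=1$ if $\phi_u(x)\geq w$, and $h_u(x)=0$ otherwise. Finally, let
\[B_u=\{x\in X:\ (\phi_u(x)\bmod w)\geq(1-\delta)w\}.\]
The map $\phi_u$ takes all its values equally often, so $|B_u|\leq\delta|X|$. Adding $u'$ to $x$ adds $|u\cap u'|$ to $\phi_u(x)$, modulo $2w$. Therefore
\begin{align}
h_u(x+u)&=1-h_u(x)&&\text{for all }x,\label{eq_flip}\\
h_u(x+u')&=h_u(x)&&\text{for all $u'\neq u$ and $x\notin B_u$.}\label{eq_stay}
\end{align}

The input has $T$ steps. The secrets $u_1,\dots,u_T\in U$ are independent and uniform. A \emph{gadget} is an element $P$ of $\{\mathsf L,\mathsf R\}\times X$. For each step $t$, every gadget has a bit, given by
\[\beta_t(\mathsf L,x)=h_{u_t}(x),\qquad\beta_t(\mathsf R,x)=1-h_{u_t}(x).\]
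The vertices of $P$ are the triples $(P,\{s,t\},g)$ with $s,t\in[T]$ and $g\in\{0,1\}$, where $s=t$ is allowed. For a step $t$ and a guess $g\in\{0,1\}$, define the \emph{half-edge}
\begin{align*}
H(P,t,g)={}&\{(P,\{s,t\},\beta_s(P)):s<t\}\ \cup\ \{(P,\{t\},0)\}\\
&\cup\ \{(P,\{s,t\},1-g):s>t\}.
\end{align*}
Call it \emph{wrong} if $g\neq\beta_t(P)$. Within one gadget, two half-edges of the same step intersect. Two half-edges of different steps intersect if and only if the earlier one is wrong.

For $t\in[T]$, $u\in U$ and $x\in X$, define the edge
\[e(t,u,x)=H\big((\mathsf L,x),t,h_u(x)\big)\ \cup\ H\big((\mathsf R,x+u),t,h_u(x)\big).\]
If $k$ is odd, add a vertex named $(t,x)$ to this edge. This creates no new intersections. The edges are distinct and have $k$ vertices each. The hypergraph is $k$-partite: place $(P,\{s,t\},g)$ according to the side of $P$ and the value of $s+t$ modulo $T$, and put the extra vertices in a part of their own.

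Each edge is \emph{kept} with probability $1-\delta$, independently of everything else. In step $t$, we reveal the kept edges $e(t,u,x)$, in a fixed order of the pairs $(u,x)$. Note that the edges of step $t$ depend on $u_1,\dots,u_{t-1}$, but not on $u_t$.

\subsection{Analysis of the lower bound}

Call $e(t,u,x)$ \emph{special} if $u=u_t$. By~\eqref{eq_flip}, neither half of a special edge is wrong. The special edges of one step use distinct gadgets. So the $T|X|$ special edges are pairwise disjoint. With probability $1-o(1)$, enough of them are kept to give
\begin{equation}\label{eq_streamopt}
\opt\geq(1-2\delta)T|X|.
\end{equation}

\begin{lemma}\label{lem_nonspecial}
Every matching contains at most $(2+\delta T)|X|$ edges which are not special.
\end{lemma}
\begin{proof}
Suppose that $u\neq u_t$ and $x\notin B_{u_t}$. By~\eqref{eq_stay}, we have $\beta_t(\mathsf R,x+u)\neq\beta_t(\mathsf L,x)$. The two halves of $e(t,u,x)$ make the same guess, so one of them is wrong. Two wrong half-edges in the same gadget intersect. Hence a matching contains at most $2|X|$ such edges.

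Also, a matching contains at most one edge $e(t,u,x)$ for each pair $(t,x)$. So it contains at most $\delta T|X|$ edges with $x\in B_{u_t}$.
\end{proof}

\begin{lemma}\label{lem_special}
Consider a deterministic single-pass algorithm with at most $|X|\sqrt{|U|}$ bits of memory, and fix a step $t$. Let $\mathcal E_t$ be the event that its output contains at least $\delta|X|$ special edges of step $t$, and that all of these were kept. Then $\Pr[\mathcal E_t]=o(1)$, uniformly over such algorithms.
\end{lemma}
\begin{proof}
For $u\in U$, let $Z_u\in\{0,1\}^X$ record which of the edges $e(t,u,x)$ are kept. Put $Z=Z_{u_t}$. Let $V$ consist of the secrets of all other steps, and of the coins deciding which of their edges are kept. Let $\Pi$ be the state of the algorithm after step $t$. The output and the set of special edges are both functions of $Y=(\Pi,u_t,V)$.

The vector $Z$ is independent of $(u_t,V)$. The secret $u_t$ is independent of $(\Pi,V,(Z_u)_{u\in U})$. Given $V$, the vectors $Z_u$ are mutually independent. So the mutual information, in bits, satisfies
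\[I(Z;Y)=\frac1{|U|}\sum_{u\in U}I(Z_u;\Pi\mid V)\leq\frac{I((Z_u)_{u\in U};\Pi\mid V)}{|U|}\leq\frac{|X|}{\sqrt{|U|}}.\]
The event $\mathcal E_t$ is determined by $(Z,Y)$. If $Z$ and $Y$ were independent, its probability would be at most $(1-\delta)^{\delta|X|}\leq2^{-\delta^2|X|}$. Apply the data processing inequality for relative entropy to the indicator of $\mathcal E_t$. It gives
\[I(Z;Y)\geq\Pr[\mathcal E_t]\cdot\delta^2|X|-1.\]
Hence $\Pr[\mathcal E_t]\leq\delta^{-2}\big(|U|^{-1/2}+|X|^{-1}\big)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_stream}]
Suppose that the algorithm uses at most $|X|\sqrt{|U|}$ bits, and fix its coins. With probability $1-o(1)$, inequality~\eqref{eq_streamopt} holds and none of $\mathcal E_1,\dots,\mathcal E_T$ occurs. In that case, by Lemma~\ref{lem_nonspecial}, an output which is a matching of the input has size at most
\[2(1+\delta T)|X|\ <\ \frac{(1-2\delta)T|X|}{\alpha}\ \leq\ \frac{\opt}\alpha.\]
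Averaging over the coins, the algorithm succeeds with probability $o(1)$ on our random input. This is a contradiction for large $w$.

The input has $\Theta(|X|)$ vertices, where $|X|=(2w)^{Dw}$. Given $n$, take the largest $w$ for which the input has at most $n$ vertices, and add isolated vertices. Then $w=\Theta(\log n/\log\log n)$. Increasing $w$ by one multiplies $|X|$ by $w^{O(1)}$, so $|X|\geq n/(\log n)^{O(1)}$. The memory must therefore exceed
\[|X|\sqrt{|U|}=|X|\exp(\Omega(w))=n^{1+\Omega(1/\log\log n)}.\qedhere\]
\end{proof}

\end{document}
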